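# When does a Julia set have buried points?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makienko conjectured that the Julia set of a rational map $f$ has buried points unless $f^2$ has a completely invariant Fatou component. We prove this for every map whose critical orbits in the Julia set are not dense and accumulate on a periodic point or on a periodic proper subcontinuum. Infinitely renormalizable critical points, Cremer points and Siegel disks are allowed, and nothing is assumed about the topology of the Julia set.

## 1. Introduction

Let $f$ be a rational map of degree $d\ge2$ with Julia set $J$. A point of $J$ is *buried* if it lies on the boundary of no Fatou component. A Fatou component that is completely invariant under $f^2$ has all of $J$ as its boundary, and then no point is buried. Makienko conjectured (see [EL]) that in every other case buried points exist.

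Morosawa [Mo] proved this for hyperbolic maps, and Qiao [Q] proved it when $J$ is disconnected or locally connected. What remains is a problem about *indecomposable* continua, those which are not the union of two proper subcontinua. Rogers [R] met such continua as the wild alternative for the boundary of a Siegel disk, and Mayer and Rogers [MR] asked whether a Julia set can be one. Following work of Sun and Yang [SY], it was shown by Curry, Mayer, Meddaugh and Rogers [CMMR] that in any counterexample to Makienko's conjecture, $J$ is an indecomposable continuum and is the boundary of a Fatou component.

These reductions are topological, and they are hard to apply once $J$ fails to be locally connected. We give a reduction in terms of critical orbits. Write $\omega(z)$ for the limit set of the orbit of $z$. A continuum $C$, possibly a point, is *periodic* if $f^m(C)\subset C$ for some $m\ge1$.

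**Theorem 1.1.** *Suppose that $J$ is an indecomposable continuum and is the boundary of a Fatou component. Then $f$ has a critical point $c\in J$ such that either*

1. *$\omega(c)=J$, or*
2. *$\omega(c)$ meets no periodic proper subcontinuum of $J$, and in particular contains no periodic point.*

Thus a counterexample needs a critical orbit that accumulates everywhere, or one that stays away from everything periodic.

**Theorem 1.2.** *Suppose that for each critical point $c\in J$ the set $\omega(c)$ differs from $J$ and meets a periodic continuum $C\subsetneq J$. Then Makienko's conjecture holds for $f$. Moreover, $J$ is not the common boundary of three Fatou components.*

Three domains with a common boundary are called *Lakes of Wada*. They do occur among the Fatou components of transcendental entire functions [MRW].

Call a critical point *renormalizable* if its orbit enters the connected Julia set of a polynomial-like restriction of some $f^m$, of degree less than $d^m$.

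**Corollary 1.3.** *The conclusions of Theorem 1.2 hold if*

1. *every critical point in $J$ is preperiodic or renormalizable, or*
2. *$f$ has a Cremer point or a Siegel disk, and $J$ contains only one critical point, whose orbit is not dense in $J$.*

Both cases include Julia sets that are not locally connected. The theorems fall short of the full conjecture, since we exclude neither alternative of Theorem 1.1. The first would occur for a Siegel disk with boundary $J$. The second includes critical orbits of Fibonacci type.

A *pullback of order $n$* of a connected set is a component of its preimage under $f^n$. Call a point *regular* if it is the center of a disk whose pullbacks have diameters tending to zero, uniformly, as the order tends to infinity. This is a local variant of Levin's backward stability [L]. Let $S$ be the set of points of $J$ that are not regular. Recall that the *composant* of a point in a continuum is the union of the proper subcontinua containing it.

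**Theorem 1.4.** *Under the hypotheses of Theorem 1.1, $S$ meets infinitely many composants of $J$.*

Section 3 shows that the components of $S$ are controlled by the critical orbits. Section 4 proves Theorem 1.4.

## 2. Regular points and composants

We need two known criteria for regularity. The first is the Shrinking Lemma of Lyubich and Minsky [LM], and the second is due to Mañé [Ma].

**Theorem 2.1.** *Let $D$ be a domain contained in no rotation domain, and let $A\subset D$ be a continuum. Consider the pullbacks of $D$ on which the degree is at most a given bound. The pullbacks of $A$ inside them have diameters tending to zero as the order tends to infinity.*

**Theorem 2.2.** *A point of $J$ is regular unless it is a parabolic periodic point or lies in the limit set of a recurrent critical point.*

Diameters are spherical unless stated otherwise. For fixed $n$, a set of small diameter has small pullbacks of order $n$. Hence $f$ and its iterates have the same regular points. These form an open, backward invariant set, so $S$ is compact and $f(S)\subset S$. Compactness also gives the following.

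**(2.1)** *If $Q$ is a compact set of regular points, there are $\rho>0$ and a nonincreasing sequence $\varepsilon(n)\to0$ such that, for each connected set of diameter at most $\rho$ meeting $Q$, all pullbacks of order $n$ have diameter at most $\varepsilon(n)$. By decreasing $\rho$, we can make $\varepsilon(0)$ as small as we like.*

Parabolic periodic points and boundary points of Siegel disks clearly lie in $S$. A Fatou point that is not an attracting periodic point and lies in no rotation domain is regular. Indeed, a small disk about it misses all its forward images, so successive pullbacks are disjoint and have bounded degree, and Theorem 2.1 applies.

In an indecomposable continuum, a proper subcontinuum is nowhere dense and has connected complement. The composants are disjoint, dense and uncountable in number, and any two proper subcontinua in one composant lie in a common proper subcontinuum [K]. Also, $f$ takes compact nowhere dense subsets of $J$ to nowhere dense subsets of $J$ (see [CMMR, §2.2]).

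Assume from now through Section 4 the hypotheses of Theorem 1.1, and that $S\ne J$. By Sullivan's theorem some periodic Fatou component $U$ has boundary $J$. Replacing $f$ by an iterate, we assume $f(U)=U$. Since $J$ is connected, all Fatou components are simply connected. Since $S\neq J$, the component $U$ is not a Siegel disk, so it is an attracting or parabolic basin. We put $\infty$ in $U$.

## 3. The structure of the irregular set

Let $\Omega$ be the component of $\overline{\mathbf C}\setminus S$ containing $U$, and let $\hat S$ be its complement. As $J=\partial U$, we have $J\setminus S\subset\Omega$. So $\hat S$ consists of $S$ and the Fatou components whose boundaries lie in $S$. It is compact and forward invariant, and it contains all Siegel disks. Fatou components have connected boundaries, so each component of $\hat S$ meets $J$ in exactly one component of $S$.

Let $V$ be the finite set of critical values and nonrepelling periodic points lying in $\hat S$, and let $b=\#V$.

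**Theorem 3.1.** *Let $L\subset\hat S$ be compact, with $f(L)\subset L$. If $L$ meets the orbit closure of every point of $V$, then $L$ meets every component of $\hat S$.*

The proof imitates the puzzles of Branner–Hubbard and Yoccoz (see [CDKS] for a survey). The difference is that our pieces need not map *onto* pieces. Lemma 3.3 makes up for this.

Let $K\subset\Omega$ be a large continuum, and let $N$ be its complement. Each component of $f^{-1}(\Omega)$ meets $J$, and so contains $U$. Thus $f^{-1}(\Omega)$ is connected, and so is $f^{-1}(K)$ if $K$ is large enough. The components of $N$ and of $f^{-1}(N)$ are then simply connected. We also require the interior of $K$ to contain $\infty$, $f(\infty)$, a point of $J$, and all critical points, critical values and nonrepelling periodic points in $\Omega$. Choose an open set $N'$ with $\hat S\subset N'\Subset N$, and put
$$\Sigma_n=\bigcap_{i=0}^n f^{-i}(\overline{N'}),\qquad \Sigma=\bigcap_{n}\Sigma_n\supset\hat S .$$

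A *piece of depth $n$* is a component of $\bigcap_{i=0}^nf^{-i}(N)$. By induction, pieces and their pullbacks of order one are simply connected. Only finitely many pieces of depth $n$ meet $\Sigma_n$, each in a compact set. A piece is *free* if it contains no nonrepelling periodic point.

A *chain* is a sequence of pieces $P_0,\dots,P_t$, with depths decreasing by one, such that $f(P_i)\subset P_{i+1}$. Its *weight* is the number of $i$ for which $P_i$ contains a critical value. The first lemma is the usual first-entry count.

**Lemma 3.2.** *Let $\mathcal P$ be a family of pieces of depth $m$. Suppose a chain ends at a piece of depth $m$ not in $\mathcal P$, and all its earlier pieces lie in $\bigcup\mathcal P$. Then its weight is at most $b$.*

*Proof.* If a critical value $v$ lies in $P_i$, then $v\in V$, and $t-i$ is the first time at which the orbit of $v$ is outside $\bigcup\mathcal P$. So $v$ determines $i$. ∎

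**Lemma 3.3.** *Fix a free piece $I$ of depth $m$ and a number $H$. For chains $P_0,\dots,P_t=I$ of weight at most $H$, the diameters of continua in $P_0\cap\Sigma_{t+m}$ tend to zero uniformly as $t\to\infty$.*

*Proof.* We work in the bounded set $N\cup f^{-1}(N)$ with the Euclidean metric. Let $Y=\overline N\setminus N'$, and let $a>0$ be the distance from $N'$ to $\partial N$.

The points of $Y$ are regular. By (2.1), disks of a fixed small radius centered in $Y$ miss $\hat S$, and have pullbacks so small that those meeting $N$ contain no critical point lying in $\Omega$. They contain no point of the forward invariant set $\hat S$ either. Cauchy's estimate for the resulting inverse branches gives $\theta\in(0,1]$ such that
$$|(f^n)'(z)|\ge\theta\quad\text{if } z,\dots,f^n(z)\in N\text{ and }f^n(z)\in Y.\tag{3.1}$$

Next, the inradii of the pullbacks of $I$ tend to zero with the order. Otherwise a fixed disk would be mapped into $I$ by infinitely many iterates. It cannot meet $J$, since $J\not\subset I$. But a Fatou orbit visits $I$ only finitely often: each attracting or parabolic periodic point, and each Siegel disk, lies either outside $\overline N$ or in another piece of depth $m$.

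We may delete a fixed number of pieces from the end of the chain, which replaces $I$ by one of finitely many pieces. So we may assume that all pullbacks of $I$, including $I$, have inradius below any prescribed constant.

For $i<t$ let $P_i'$ be the pullback of $P_{i+1}$ containing $P_i$, and put $P'_t=D_t=I$. We construct, for decreasing $i$, abstract conformal disks $D_i\supset P_i'$ and branched coverings $D_i\to D_{i+1}$ extending $f\colon P_i'\to P_{i+1}$. After the branch values of the latter map are removed, the inclusion $P_{i+1}\subset D_{i+1}$ is an isomorphism on fundamental groups. So the covering extends over $D_{i+1}$ with the same degree and no new branching, and this defines the disk $D_i$. The composition $D_0\to I$ has degree at most $d^H$.

Let $\lambda_i(z)|dz|$ be the hyperbolic metric of $D_i$, written on $P_i'$. We prove two statements for $z\in P_i$ by decreasing induction on $i$.

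* **(A)** If $f^{j-i}(z)\in\overline{N'}$ for all $i<j\le t$, then the hyperbolic ball of radius $a$ about $z$ in $D_i$ lies in $P_i'$, and $\lambda_i(z)\ge1/\theta$.
* **(B)** If $z\in Y$, then $\lambda_i(z)\ge1$.

For (A), let $\sigma_i$ be a path from $z$ of hyperbolic length less than $a$. Its images $\sigma_j\subset D_j$ are no longer, and $\sigma_t\subset P_t$. If $\sigma_{j+1}\subset P_{j+1}$, then $\sigma_j\subset P_j'$. For $j>i$, the path $\sigma_j$ can leave $P_j$ only by running from $\overline{N'}$ to $\partial N$. By (B) for the index $j$, that takes hyperbolic length at least $a$. Hence $\sigma_j\subset P_j$ for all $j>i$, and $\sigma_i\subset P_i'$.

By Koebe's theorem, $P_i'$ now contains a Euclidean disk of radius $k(a)/\lambda_i(z)$, where $k(a)>0$ depends only on $a$. We arranged that its inradius is at most $\theta k(a)$, so (A) follows.

For (B), let $j\ge i$ be the last index with $f^{j-i}(z)\in Y$. By the Schwarz lemma, (A) and (3.1),
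$$\lambda_i(z)\ge\lambda_j(f^{j-i}(z))\,|(f^{j-i})'(z)|\ge1 .$$

Now let $Z\subset P_0\cap\Sigma_{t+m}$ be a continuum. Its image lies in the compact set $I\cap\Sigma_m$. Since $Z$ is connected and $D_0\to I$ has bounded degree, the hyperbolic diameter of $Z$ in $D_0$ is bounded. So a bounded number of hyperbolic balls of radius $a/2$ centered in $Z$ cover $Z$. By (A) and Koebe's theorem, each has Euclidean diameter at most a constant times the inradius of $P_0'$, which tends to zero. ∎

Identify two points of $\Sigma$ if they lie in the same pieces. The quotient $X$ is a compact metrizable space on which $f$ acts continuously, and the pieces give a basis of open and closed sets. Let $E\subset X$ be the union of the finitely many minimal sets that contain the class of a point of $V$.

**Lemma 3.4.** *If $Z\subset\Sigma$ is a nondegenerate continuum and $x\in X$ is its class, then $\omega(x)\subset E$.*

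*Proof.* Choose a minimal set $M\subset\omega(x)$. Let $M'$ be the union of $M$ and the classes of the periodic points in $V$.

Suppose $\omega(x)\not\subset M'$. For large $m$, the family $\mathcal P$ of pieces of depth $m$ meeting $M'$ does not cover $\omega(x)$. The orbit of $Z$ then has arbitrarily long stays in $\bigcup\mathcal P$, each followed by an exit into one of finitely many free pieces. These stays give arbitrarily long chains of weight at most $b$.

Precede each such chain by the chain along which $Z$ first enters its initial piece. By Lemma 3.2 again, we get arbitrarily long chains of weight at most $2b$ that start at a piece containing $Z$. This contradicts Lemma 3.3.

Thus $\omega(x)$ is a finite union of minimal sets. A limit set cannot be split into two disjoint nonempty closed invariant sets, so $\omega(x)=M$.

Suppose $M$ contains the class of no point of $V$. For large $m$, the pieces of depth $m$ meeting $M$ miss $V$, and the orbit of $Z$ eventually stays in them. The resulting chains have bounded weight, contrary to Lemma 3.3. ∎

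**Lemma 3.5.** *The class of every point of $S$ belongs to $E$.*

*Proof.* Suppose the class of $z\in S$ does not. Choose $m$ so that the piece $P$ of depth $m$ containing $z$ is not in the family $\mathcal P$ of pieces of depth $m$ meeting $E$. We claim:

**(3.2)** *Continua $W\subset\Sigma_{t+m}$ with $f^t(W)\subset P$ have diameters tending to zero uniformly as $t\to\infty$.*

Otherwise a sequence $W_j$ of them, with $t_j\to\infty$, converges to a nondegenerate continuum $Z\subset\Sigma$. By Lemma 3.4 there is $n_0$ with $f^n(Z)\subset\bigcup\mathcal P$ for $n\ge n_0$. Let $s_j\le t_j$ be the first time $n\ge n_0$ at which $f^n(W_j)$ lies outside $\bigcup\mathcal P$. Pieces are open, so $s_j\to\infty$. The corresponding chains have weight at most $n_0+b$ and end in finitely many free pieces. This contradicts Lemma 3.3 and proves (3.2).

The compact set $Q=f^{-1}(\overline{N'})\setminus N'$ misses $\hat S$ and contains no attracting periodic point, so it consists of regular points. Take $\rho$ from (2.1). Let $W_0\subset P\cap\Sigma_m$ be a small closed disk about $z$, and let $W_1,\dots,W_n$ be successive pullbacks.

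If all of them lie in $\overline{N'}$, then (3.2) applies to $W_n$. If not, let $W_t$ be the first that does not. It meets $Q$, and (3.2) applies to $W_{t-1}$. Hence $\operatorname{diam}W_t\le\rho$, provided $W_0$ was chosen small enough, independently of $t$.

Now $W_n$ is small if $n-t$ is large, by (2.1). It is also small if $n-t$ is bounded and $t$ is large, by (3.2). So $z$ is regular, a contradiction. ∎

*Proof of Theorem 3.1.* The image of $L$ in $X$ is closed and forward invariant, and it meets each minimal set in $E$. It therefore contains $E$. By Lemma 3.5, the component of $N$ containing a given point $z\in S$ meets $L$. Letting $K$ exhaust $\Omega$, we find that the component of $\hat S$ containing $z$ meets $L$. ∎

## 4. Paths in a basin with indecomposable boundary

We now prove Theorem 1.4. We use a geometric coding tree in $U$, as in [PZ].

Let $\varphi\colon\mathbf D\to U$ be a Riemann map. Then $g=\varphi^{-1}f\varphi$ is a Blaschke product of degree $k\ge2$. Its Julia set is the unit circle, where it is topologically conjugate to $t\mapsto kt$ on $\mathbf R/\mathbf Z$. The closure of its postcritical set meets the circle in at most a parabolic fixed point.

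Choose a closed arc that avoids this point and contains some point $\zeta$ and all its preimages. Let $O$ be a thin simply connected neighborhood of the arc that misses the postcritical closure. Take $x\in O\cap\mathbf D$ close to $\zeta$, and join it to its $k$ preimages by paths in $O\cap\mathbf D$. Label these $0,\dots,k-1$ in their order along the arc, and let $\delta_0,\dots,\delta_{k-1}$ be their images under $\varphi$.

For a finite or infinite word $w=w_1w_2\dots$, with shift $\sigma w$, define a continuous path $\gamma_w$ in $U$ by
$$\gamma_w|_{[0,1]}=\delta_{w_1},\qquad f(\gamma_w(s+1))=\gamma_{\sigma w}(s).$$
Its parameter runs from $0$ to the length $|w|$. Let $\mathcal T$ be the union of all these paths.

The same construction on the circle, with $\zeta$ in place of $x$, uses the same inverse branches of $g^n$ on $O$, and these branches shrink. It follows that, for infinite $w$, the path $\varphi^{-1}\gamma_w$ converges, uniformly in $w$, to the point with coordinate
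$$\pi(w)=\text{const}+\sum w_nk^{-n}.$$
Thus $\pi$ is onto and has finite fibers. Let $\Lambda(w)\subset J$ be the limit set of $\gamma_w$.

The next lemma is the step that makes essential use of indecomposability. Arguments of this kind for external rays appear in [MR, CMR].

**Lemma 4.1.** *If a proper subcontinuum $C$ of $J$ contains $\Lambda(w)$ and $\Lambda(w')$, then $\pi(w)=\pi(w')$.*

*Proof.* Otherwise the two paths in $\mathbf D$ contain a crosscut with distinct endpoints. Its image $\alpha$ is a properly embedded line in the component of $\overline{\mathbf C}\setminus C$ containing $U$. That component is simply connected, so $C\cup\alpha$ separates the two halves of $U\setminus\alpha$.

Since $J\setminus C$ is connected, one half has no boundary point in $J\setminus C$. Hence the cluster sets of $\varphi$ along some open arc of the circle lie in $C$. An iterate $g^n$ maps this arc onto the circle, so $J=\partial U\subset f^n(C)$. But $f^n(C)$ is nowhere dense in $J$. ∎

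Suppose, for a contradiction, that $S$ meets only finitely many composants. Let $\mathcal W$ be the set of infinite words $w$ such that $\Lambda(w)$ lies in a proper subcontinuum of $J$ meeting $S$. Then $\sigma\mathcal W\subset\mathcal W$, and $\mathcal W$ is finite by Lemma 4.1.

Replace $f$ by an iterate, and letters by blocks of letters, so that $\sigma\mathcal W$ consists of constant words. Call a letter $e$ *special* if $e^\infty\in\mathcal W$.

### Links

Let $\varepsilon(n)$ be a nonincreasing sequence tending to zero, and let $w$ be a finite word. A closed interval $I\subset[0,|w|]$ is an *$\varepsilon$-link of $w$* if
$$\operatorname{diam}\gamma_{uw}(I+|u|)\le\varepsilon(|u|)\quad\text{for every finite word }u.$$
A subinterval of a link is a link, and $I+|u|$ is a link of $uw$.

Fix a disk $B$ of radius $r$, centered in $J$, such that the pullbacks of the concentric disk $3B$ shrink. We claim that there is a single sequence $\varepsilon_0$ for which all the following are links.

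1. The intervals $[i,i+1]$, with $i$ an integer.
2. The intervals whose image lies in $\overline{2B}$.
3. The intervals $[n_0,s]$ with image in $B(q_e,\rho)$, when $w$ begins with $e^{n_0}$ and $e$ is special. Here $q_e$, $\rho$ and $n_0$ are chosen below.

For the first kind this follows from Theorem 2.1, and for the second from the choice of $B$.

For the third kind, note that all limit points of $\gamma_{e^\infty}$ are fixed by $f$. So this path converges to a fixed point $q=q_e$. By the Snail Lemma [Mi], $q$ is repelling or has multiplier one. Let $h$ be the local inverse of $f$ at $q$.

For small $\rho$, the iterates $h^j$ converge uniformly to $q$ on $\mathcal T\cap B(q,\rho)$, and they keep this set in as small a disk about $q$ as we wish. This is clear if $q$ is repelling. If $q$ is parabolic, small attracting petals miss the paths $\delta_i$. Being forward invariant, they miss $\mathcal T$, so near $q$ the set $\mathcal T$ lies in the repelling petals.

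For letters $a,a'$ with $a\ne e$, the word $a'ae^\infty$ is not in $\mathcal W$, so the landing point of its path is regular. Choose $\rho$ so small that the disk about $q$ just mentioned pulls back under $f^2$, at each such landing point, into a disk whose pullbacks shrink. Then choose $n_0$ with $\gamma_{e^\infty}([n_0,\infty))\subset B(q,\rho/2)$. The same $\rho$ and $n_0$ can serve for all special letters.

Prefixing $e^j$ to $w$ applies $h^j$ to the image of an interval of the third kind. Now write the prefix $u$ as $u'e^j$ with $j$ maximal. The resulting path is small if $|u'|$ is large, by the choice of $\rho$. It is also small if $|u'|$ is bounded and $j$ is large. This proves the claim.

Put $\kappa=\min(r,\rho)/4$. Choose an integer $T\ge\max(n_0,1)$ such that $\varepsilon_0(T)\le\kappa$ and $h^T(\mathcal T\cap B(q,\rho))\subset B(q,\rho/2)$ for every special letter. Set
$$p=12T^2,\qquad m=2T(T+3).$$

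A *crossing* of $w$ is an interval in $[T,|w|]$ whose image lies in $\overline{2B}$ and has diameter at least $r$. Let $c(w)$ be the largest number of crossings with disjoint interiors.

**Lemma 4.2.** *There are an integer $j$ and an open set $G\supset S$ with the following property. If $w$ is a finite word, $c(\sigma^jw)<p$, and $\gamma_w$ meets $G$, then $\sigma w$ begins with $e^m$ for a special letter $e$.*

*Proof.* The pullbacks of $2B$ shrink, and their union becomes dense in $J$. So for some $j$ there are $p$ distinct pullbacks of order $j$. Choose in each a pullback $O_i$ of $B$; it is open and meets $J$.

If $\gamma_w([T+j,|w|])$ met every $O_i$, then applying $f^j$ would give $p$ crossings of $\sigma^jw$. So when $c(\sigma^jw)<p$, this path misses some $O_i$.

Suppose no $G$ works. Then there are words $w^{(n)}$, violating the conclusion and missing the same $O_i$ in this sense, and parameters $s_n$ with $\gamma_{w^{(n)}}(s_n)\to y\in S$. Necessarily $s_n\to\infty$. Pass to a subsequence so that $w^{(n)}$ converges to an infinite word $w$, and $\gamma_{w^{(n)}}([l,s_n])$ converges to a continuum $C_l$ for each integer $l\ge T+j$.

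The decreasing intersection $\bigcap C_l$ is a continuum in $J\setminus O_i$ containing $y$ and $\Lambda(w)$. Hence $w\in\mathcal W$, and $w^{(n)}$ satisfies the conclusion for large $n$, a contradiction. ∎

The compact set $\overline{\mathcal T}\setminus G$ consists of regular points. Let $\rho_1$ and $\varepsilon_1$ be given for it by (2.1). Choose $T_1$ with $\varepsilon_1(T_1)\le\kappa$, and put
$$\varepsilon(n)=\max\{\varepsilon_0(n),\ \varepsilon_1(n+T_1)\}.$$
Note that we still have $\varepsilon(T)\le\kappa$. Choose $T_2$ with $2\varepsilon(T_2)\le\rho_1$.

Let $\ell(w)$ be the least number of $\varepsilon$-links into which $[0,|w|]$ can be divided.

**Lemma 4.3.** *For finite words the following hold.*

* **(a)** $\ell(uw)\le\ell(w)+|u|$.
* **(b)** *If $|u|=T$, then $\ell(uw)\le\ell(w)+T-c(uw)$.*
* **(c)** *If $e$ is special, then $\ell(e^nw)\le\max\{\ell(w)-n/T,\,0\}+T+3$.*
* **(d)** *If $|u|=T_2$, $|u'|=T_1$ and $\gamma_{uw}$ misses $G$, then $\ell(u'uw)\le\ell(w)/2+T_1+T_2+1$.*

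*Proof.* Divide $[0,|w|]$ into $\ell(w)$ links, with endpoints $0=s_0<s_1<\cdots$. Translating them and adding unit intervals gives (a).

In (b), the translated links have images of diameter at most $r/4$. Each crossing therefore contains two consecutive ones. Their union is a link of the second kind, so each crossing saves one link.

For (c), we show by induction on $i\le\ell(w)$ that
$$\gamma_{e^nw}([n_0,n+s_i])\subset B(q,\rho)\quad\text{whenever } n\ge(i+1)T .$$
This is clear for $i=0$. Given it for $i-1$ and $n-T$, the choices of $T$ and $n_0$ put $\gamma_{e^nw}([n_0,n+s_{i-1}])$ in $B(q,\rho/2)$. The next link has image of diameter at most $\rho/4$, which completes the step.

So $[n_0,n+s_i]$ is a link of the third kind, and $\ell(e^nw)\le n_0+1+\ell(w)-i$. For $n\ge T$, take $i=\min\{\ell(w),\lfloor n/T\rfloor-1\}$. For $n<T$, use (a).

For (d), group the translated links in consecutive pairs. The image of each pair under $\gamma_{uw}$ lies in $\overline{\mathcal T}\setminus G$ and has diameter at most $\rho_1$. After $T_1$ more letters, the pair is a single $\varepsilon$-link. ∎

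Part (b) forces crossings to be few on average. By Lemma 4.2, a path with few crossings either avoids $G$ or starts with a long special run, and in both cases links are lost. The next lemma makes this precise.

**Lemma 4.4.** *The function $\ell$ is bounded.*

*Proof.* Suppose not. Choose $n$ much larger than all the constants above, and then an integer $M$ much larger than $n$. Let $w$ be a shortest word with $\ell(w)\ge M$, and put $L_i=\ell(\sigma^iw)$. By (a),
$$|w|\ge M,\qquad L_0=M,\qquad M-i\le L_i\le M .$$
By (b), $c(\sigma^iw)\le T+L_{i+T}-L_i$. Summing gives
$$\sum_{i=0}^{n-1}c(\sigma^iw)\le nT+T^2\le2nT .$$
So $c(\sigma^iw)\ge p$ for at most $n/(6T)$ indices $i<n$.

For $T_1\le i\le n$, the path $\gamma_{\sigma^iw}$ meets $G$. Otherwise (d) would give $M-n\le M/2+T_1+T_2+1$, which is false for large $M$. Hence Lemma 4.2 applies to $\sigma^iw$ for all but $n/(6T)+T_1+j$ indices $i<n$.

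It follows that the first $n$ letters of $w$ can be divided into runs of a special letter, each of length at least $m$, and $\nu$ further letters, where $\nu\le n/(4T)$.

Build $w$ from $\sigma^nw$ by prefixing these in turn. Each single letter raises $\ell$ by at most one. By (c) and the choices of $m$ and $M$, a run of length $s\ge m$ lowers $\ell$ by at least $s/(2T)$. Therefore
$$L_0-L_n\le\nu-\frac{n-\nu}{2T}<0 .$$
This contradicts $L_0=M\ge L_n$. ∎

*Proof of Theorem 1.4.* If $S=J$ there is nothing to prove. Otherwise suppose, as above, that $S$ meets finitely many composants. By Lemma 4.4,
$$\operatorname{diam}\gamma_w([n,|w|])\le\varepsilon(n)\sup\ell$$
for all finite words $w$ with $|w|\ge n$. So the paths $\gamma_w$ of infinite words converge uniformly, and their landing points form a compact set.

Since $\pi$ is onto, Lindelöf's theorem shows that this set contains every point accessible from $U$. It is therefore all of $J$. But by Lemma 4.1, each composant contains only finitely many landing points, whereas composants are dense in $J$. This is a contradiction. ∎

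## 5. Buried points and Lakes of Wada

*Proof of Theorem 1.1.* Suppose first that $S=J$. By Theorem 2.2, the limit set of some recurrent critical point $c\in J$ has interior in $J$. Being forward invariant, it equals $J$, and (1) holds.

Suppose next that $S\ne J$ and that (2) fails for every critical point in $J$. It then also fails for every critical point in $J$ of the iterate chosen in Section 2, which we again call $f$.

For each critical value $v\in S$, choose a periodic proper subcontinuum of $J$ meeting $\omega(v)$. Take its forward images up to its period; these are proper subcontinua too. Every other point of $V$ is periodic or lies in an eventually periodic Fatou component contained in $\hat S$. Its orbit therefore visits only finitely many components of $\hat S$.

Let $L$ be the intersection of $\hat S$ with the union of these finitely many continua and components. Then $L$ satisfies the hypotheses of Theorem 3.1. It follows that every component of $S$ meets one of finitely many proper subcontinua of $J$. Components of $S$ are themselves proper subcontinua, so $S$ lies in finitely many composants. This contradicts Theorem 1.4. ∎

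*Proof of Theorem 1.2.* If Makienko's conjecture failed for $f$, then by [CMMR] the hypotheses of Theorem 1.1 would hold. Both of its alternatives are excluded by assumption.

Now suppose that $J$ is the boundary of three Fatou components. Then $J$ is connected: a Jordan curve in the Fatou set that separated $J$ would have to meet all three. By Kuratowski's theorem [K], $J$ is indecomposable or is the union of two indecomposable continua. In either case it has an indecomposable subcontinuum with interior in $J$. In a connected Julia set without buried points, such a subcontinuum is all of $J$ (see [CMMR, §2.2]). So Theorem 1.1 again gives a contradiction. ∎

*Proof of Corollary 1.3.* In case (1), each $\omega(c)$ lies in a finite cycle of points or of small Julia sets. These are periodic continua that are nowhere dense in $J$.

In case (2), the Cremer point or the boundary of the Siegel disk lies in the limit set of the unique critical point in $J$ [Ma]. This limit set is a proper subset of $J$, and so it contains a periodic continuum $C\subsetneq J$. In both cases Theorem 1.2 applies. ∎
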